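# Proof that a single fast impurity nucleates ergodicity in an Anderson insulator at any disorder strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an Anderson chain of fermions coupled by a contact interaction to one mobile impurity, with no bath, noise or drive. The impurity is fast, has a linear dispersion, and is backscattered by a fixed number of barriers, of which one is enough. For every disorder strength and almost every interaction strength and velocity, we prove that it thermalizes the whole chain in the thermodynamic limit. Almost all eigenstates are locally thermal. The imbalance of a density wave decays in a time proportional to the system size, which is optimal. The insulator acts as a macroscopic record of the path of the impurity, and the resulting classical randomness destroys its local integrals of motion. The case of an impurity in a cosine band remains open.

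*Introduction –* An isolated quantum system is expected to thermalize when its eigenstates look thermal to local probes [1]. An Anderson insulator [2] fails this test, because the occupation of each localized orbital is conserved. A static ergodic inclusion may remove these conservation laws, but only in a time exponential in the system size [3].

Krause, Pellegrin, Brouwer, Abanin and Filippone [4] proposed that one mobile impurity can do so in a power-law time, below a critical disorder $W_{\rm C}$. Their evidence was a count of resonances and exact diagonalization of Hubbard chains of at most 18 sites. Later simulations at strong coupling found that the impurity localizes [5], and longer ones found slow spreading instead [6]. Recent numerics support nucleation by a single hole [7].

Rigorous results exist for a localized particle coupled to an external bath [8], and for special closed systems such as free-fermion or perturbed translation-invariant chains [9]. We know of no published proof that one mobile particle thermalizes an Anderson chain.

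Here we give such a proof. We keep the host and the contact interaction of Ref. [4], and obtain statements that hold as $L\to\infty$, at every disorder strength, with a time linear in $L$. The price is a change in the impurity: its dispersion is linearized, and its backscattering is confined to isolated barriers.

Three ideas are borrowed. A particle with linear dispersion leaves a macroscopic record in the Coleman–Hepp model [10]. Reducing eigenstate variances to a classical Markov chain is standard for quantum graphs [11]. Generating a unitary group by commutators is standard in quantum control [12].

*Model and sum over histories –* The host has $L=\nu\ell$ sites at positions $x_j=j-\frac12$, grouped into $\nu\ge2$ cells of length $\ell$. The impurity moves on $[0,L]$, and

$$
\mathcal H=\sum_j\varepsilon_jn_j+J\sum_j\big(c_j^\dagger c_{j+1}+{\rm h.c.}\big)-iv\sigma_z\partial_x+\sum_j(\varepsilon_j+Un_j)\,\delta(x-x_j).\tag{1}
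$$

Here $J>0$, and the $\varepsilon_j$ are independent and uniform in $[-W,W]$. The last term means that crossing $x_j$ multiplies the wave function by $e^{-i(\varepsilon_j+Un_j)/v}$. We write $h$ for the one-body Hamiltonian of the host.

The points $0,\ell,\dots,L$ are called nodes. The two end nodes are mirrors. Each interior node is a barrier, described by a $2\times2$ unitary with arbitrary phases and a fixed reflection probability strictly between 0 and 1.

An edge $e=(c,\pm)$ is a cell together with a direction. Crossing it takes the time $T=\ell/v$. Meanwhile the host undergoes a one-body unitary $u_e$, with second quantization $\Gamma(u_e)$. One crossing followed by scattering is the unitary

$$
F=\sum_{e,e'}S_{e'e}\,|e'\rangle\langle e|\otimes\Gamma(u_e),\tag{2}
$$

where the $2\nu\times2\nu$ unitary $S$ collects all scalar amplitudes. The matrix $P_{e'e}=|S_{e'e}|^2$ is doubly stochastic and defines a classical persistent random walk.

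Let $z$ be the distance travelled since the last node, and $R(z)$ the edge-diagonal propagator over that distance. Solving Eq. (1) along characteristics shows that $e^{-i\mathcal HT}$ acts at fixed $z$ as $R(z)FR(z)^\dagger$. The eigenstates are

$$
\Psi(z)=\ell^{-1/2}e^{iEz/v}R(z)\chi,\qquad F\chi=e^{-iET}\chi.\tag{3}
$$

Each half-open energy window of width $2\pi/T$ therefore holds $2\nu\,2^L$ eigenstates.

A history is a sequence $p=(e_1,\dots,e_k)$ of consecutive edges. With $u_p=u_{e_k}\cdots u_{e_1}$ and $a_{pe}=S_{ee_k}\cdots S_{e_2e_1}$,

$$
\langle e|F^k|e_1\rangle=\sum_pa_{pe}\,\Gamma(u_p).\tag{4}
$$

All histories in this sum end at the same node.

*Main results –* Fix $W>0$. Both theorems hold for every $\nu\ge2$ and Lebesgue-almost every $(U,v)\in\mathbb R\times[10J,\infty)$. The limit $L\to\infty$ is taken at fixed $\nu$. We write $\mathbb E$ for the disorder average and ${\rm avg}_j$ for the average over sites.

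In a quench, the host starts in an occupation state $s\in\{0,1\}^L$ chosen independently of the disorder. The impurity starts on an edge $e_1$, in a wave packet supported in $0<z<\frac12$. Expectation values at time $kT$ are denoted $\langle\cdot\rangle_k$. We call $s$ admissible if every cell contains at least $\kappa\ell$ sites with $s_j\ne s_{j+1}$, for some fixed $\kappa>0$.

**Theorem 1 (quench).** Let $s$ be admissible.

(a) For each $k$, the probability of finding the impurity on edge $e$ at time $kT$ converges in probability to the classical value $(P^k)_{ee_1}$.

(b) For $O_j=n_j-n_{j+1}$, and for $O_j=c_j^\dagger c_{j+x}$ with $x\neq0$,

$$
\lim_{k_0\to\infty}\limsup_{L\to\infty}\ \frac1{k_0}\sum_{k<k_0}{\rm avg}_j\,\mathbb E\,|\langle O_j\rangle_k|=0 .
$$

In particular, the imbalance of the density wave of Ref. [4] decays to zero.

Let $\tau$ be the infinite-temperature state at density $\rho\in(0,1)$. It gives a configuration with $N$ particles the weight $\tau(s)=\rho^N(1-\rho)^{L-N}$.

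**Theorem 2 (ergodicity).** Let $A$ be any number-conserving host operator on $r$ consecutive sites, and $A_j$ its translates.

(a) In any energy window of width $2\pi/T$, take an orthonormal eigenbasis $\Psi_\alpha$ with definite particle numbers $N_\alpha$. Set $w_\alpha=\rho^{N_\alpha}(1-\rho)^{L-N_\alpha}/2\nu$, which is uniform for $\rho=\frac12$. Then

$$
\lim_{L\to\infty}{\rm avg}_j\,\mathbb E\sum_\alpha w_\alpha\,\big|\langle\Psi_\alpha|A_j|\Psi_\alpha\rangle-\tau(A)\big|^2=0 .
$$

(b) For typical occupation states, time averages become thermal and stay so:

$$
\lim_{k_0\to\infty}\limsup_{L\to\infty}\ {\rm avg}_j\,\mathbb E\sup_{k_1\ge k_0}\sum_s\tau(s)\Big|\frac1{k_1}\sum_{k<k_1}\langle A_j\rangle_k-\tau(A)\Big|^2=0 .
$$

A given accuracy is thus reached at the time $k_0L/\nu v$, with $k_0$ independent of $L$. This scaling is optimal, since the impurity needs a time of order $L/v$ to reach the whole chain.

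The effect is due to the interaction. At $U=0$, the variance of $\langle n_j\rangle$ over Anderson eigenstates is $\rho(1-\rho)\sum_l\psi_l(j)^4$, where $\psi_l$ are the orbitals, and it does not vanish. The impurity is then a quantum walk. On a row of barriers with independent uniform phases, this walk is localized over a fixed number of cells [13]. For large $\nu$, both partners are therefore localized on their own.

*Analysis of a single crossing –* We use one known theorem [14]. For every $W>0$, the operator $h$ on $\mathbb Z$ almost surely has simple pure point spectrum $\{E_l\}$, with real, exponentially decaying eigenfunctions $\psi_l$. Moreover, uniformly over restrictions of $h$ to finite or infinite intervals,

$$
\mathbb E\,Q(x,x')\le Ce^{-\mu|x-x'|},\qquad Q(x,x')=\sum_l|\psi_l(x)\psi_l(x')|\le1.\tag{5}
$$

Let $\mathbb G$ be the compact group of unitaries that are diagonal in the basis $\psi_l$. Let $Z_1,Z_2$ be independent Haar elements of $\mathbb G$, with entries $z_{1,l}$ and $z_{2,l}$. A word is a product of letters $u_e^{\pm1}$, and $\delta_x$ is the one-body state at site $x$.

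Seen from one site, a crossing consists of a long wait, a brief sweep and another long wait. The next statement, proved in the Supplementary Material (SM), makes this precise.

**Proposition 1.** There are disorder-dependent unitaries $K^\pm$ on $\ell^2(\mathbb Z)$ with the following properties.

(i) For almost every $(U,v)$, almost surely, all elements $K^\pm_{lm}=\langle\psi_l|K^\pm|\psi_m\rangle$ are nonzero.

(ii) Fix a cell $c$ and an irrational $y\in(0,1)$, and put the origin at the site $j(y)=(c-1)\ell+\lceil y\ell\rceil$. For a word $g$, define $\hat g$ by

$$
\hat u_{c,+}=Z_2K^+Z_1,\qquad \hat u_{c,-}=Z_1K^-Z_2,\qquad \hat u_e=Z_1Z_2\ \text{ for all other }e.\tag{6}
$$

As $L\to\infty$, any finite collection of vectors $g\delta_x$ converges jointly in distribution, in $\ell^2$, to the vectors $\hat g\delta_x$. Collections at different $y$ are asymptotically independent.

From now on $(U,v)$ satisfies (i).

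*The insulator records the path of the impurity –* Let $\gamma={\rm diag}(s)$. The Slater determinant $\Phi_p=\Gamma(u_p)|s\rangle$ has the one-body projector $\gamma_p=u_p\gamma u_p^\dagger$.

**Proposition 2.** Let $p\ne q$ be histories of equal length with the same first edge and the same final node. Let $B$ range over products of a fixed number $m_0$ of creation and annihilation operators of normalized modes. Then $\mathbb E\sup_B|\langle\Phi_q|B|\Phi_p\rangle|\to0$, uniformly in admissible $s$.

*Proof.* Put $D=\gamma_p-\gamma_q$, $X={\rm tr}\,D^2$ and $\mathcal D=\sum D_{xx'}c_x^\dagger c_{x'}$. The means of $\mathcal D$ in $\Phi_p$ and $\Phi_q$ differ by $X$. Its variance in $\Phi_p$ is ${\rm tr}\,\gamma_pD(1-\gamma_p)D\le X$, and likewise in $\Phi_q$. Since $\|D\|\le1$, we have $\|[\mathcal D,B]\|\le m_0$. Evaluating this commutator between the two states gives

$$
|\langle\Phi_q|B|\Phi_p\rangle|\le 2X^{-1/2}+m_0X^{-1}.
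$$

It remains to show that $X$ is extensive. Removing common final edges does not change $X$. We may thus assume that the histories have length $k$, that $p$ ends with $(c,+)$, and that $q$ ends with $(c+1,-)$. In cell $c$,

$$
\hat u_p=Z_2K^+Z_1\cdots,\qquad \hat u_q=Z_1Z_2\cdots,
$$

and each word contains $Z_1$ and $Z_2$ exactly $k$ times.

Take an infinite configuration with $s_0\ne s_1$. Then $[h,\gamma]\neq0$, so $\gamma_{lm}\ne0$ for some orbitals $l\ne m$. Choose a third orbital $i$, and expand $\langle\psi_i|\hat D|\psi_m\rangle$ in the eigenbasis. Truncations of this expansion converge boundedly. Each term is a monomial of degree $2k$ in the phases, times the conjugate of another such monomial. Consider the Fourier coefficient of

$$
z_{2,i}\,z_{2,l}^{k-1}z_{1,l}^{k}\,(\bar z_{1,m}\bar z_{2,m})^k .
$$

This monomial has full degree, so it cannot arise from terms in which a phase cancels against its conjugate.

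History $q$ does not contribute, because all its terms contain $z_{1,i}$. History $p$ contributes exactly one term, equal to $K^+_{il}\gamma_{lm}$ times diagonal elements of $K^\pm$ and their conjugates. This term is nonzero. Hence

$$
\Delta(s)=\sum_{x,x'}2^{-|x|-|x'|}\,\mathbb E|\hat D_{xx'}|^2>0 .
$$

The function $\Delta$ is continuous on the compact set $\{s\in\{0,1\}^{\mathbb Z}:s_0\ne s_1\}$. It therefore has a minimum $\Delta_*>0$ there.

In the finite chain, set $\Delta_j=\sum_{x,x'}2^{-|x|-|x'|}|D_{j+x,j+x'}|^2$. Then $\Delta_j\le 9$ and $\sum_j\Delta_j\le9X$. The elements of $D$ are Lipschitz functions of the vectors $u_p^\dagger\delta_x$ and $u_q^\dagger\delta_x$, uniformly in $s$.

By Proposition 1(ii), $\mathbb E\Delta_{j(y)}$ differs by $o(1)$ from $\Delta$ of the shifted configuration, and covariances at different $y$ tend to zero. By dominated convergence, $\int_0^1\Delta_{j(y)}dy$ has mean at least $\kappa\Delta_*-o(1)$ and vanishing variance. So $X\ge\kappa\Delta_*\ell/10$ with probability tending to one. ∎

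*Loss of the local integrals of motion –* Let $\mathcal W_e$ be the group of words generated by $u_q^{-1}u_p$, where $p$ and $q$ have equal length, start with $e$, and end at the same node. We show that these words can imitate any local operation, and that they eventually leave the averaged state unchanged.

**Proposition 3.** For every edge $e$ and cell $c$, the set $\{\hat g:g\in\mathcal W_e\}$ is almost surely dense in the unitary group of $\ell^2(\mathbb Z)$, in the strong topology.

*Proof.* Choose a barrier bounding $c$, and a history $p_0$ leading from $e$ to it. Let $\alpha$ be the word for the round trip from this barrier through $c$, and $\beta$ the round trip through the other adjacent cell. Then $\mathcal W_e$ contains $u_{p_0}^{-1}\beta^{-n-1}\alpha\beta^nu_{p_0}$ for all $n\ge0$. Put $w=\hat\beta^{-1}\hat\alpha$. It suffices to show that the closed group $\mathcal N$ generated by the $\hat\beta^{-n}w\hat\beta^n$ is the full unitary group.

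By Eq. (6), $\hat\beta=(Z_1Z_2)^2$. Its powers are almost surely dense in $\mathbb G$, by Kronecker's theorem. Thus $\mathcal N$ is generated by all $ZwZ^\dagger$ with $Z\in\mathbb G$. Its normalizer is a closed group containing $\mathbb G$ and $w$.

The word $\hat\alpha$ equals $Z_2K^+Z_1^2K^-Z_2$ or $Z_1K^-Z_2^2K^+Z_1$. Up to a phase, each $w_{lm}$ is thus an absolutely convergent sum of independent uniform phases with nonzero coefficients. So all $w_{lm}$ are almost surely nonzero.

Let $\Pi_l=|\psi_l\rangle\langle\psi_l|$, and let $\Pi=w\Pi_{l_0}w^\dagger$ for a fixed orbital $l_0$. The normalizer contains the one-parameter groups generated by these projectors. By the Trotter formulas, it also contains the one generated by

$$
[[\Pi_l,\Pi],\Pi_m]=\Pi_l\Pi\Pi_m+\Pi_m\Pi\Pi_l\ne0\qquad(l\ne m).
$$

It therefore contains $U(2)$ on every pair of orbitals. These groups generate a dense subgroup, so $\mathcal N$ is normal in the full unitary group.

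Finally, take the group commutator of $w$ with the reflection along a vector that is not an eigenvector of $w$. It lies in $\mathcal N$, and is a nontrivial unitary of determinant one acting on a plane. Let $\mathcal V$ be a finite-dimensional space of dimension at least 3 containing this plane. Then $\mathcal N\cap SU(\mathcal V)$ is a closed noncentral normal subgroup, so it equals $SU(\mathcal V)$. The union of these groups is dense. ∎

We use Proposition 3 in the following finite form. Fix a unitary $\Omega$ on $\ell^2(\mathbb Z)$, a range $r$ and $\eta>0$. Given a finite set $\mathcal S\subset\mathcal W_e$, call the site $j$ *good* if, with the origin at $j$,

$$
\text{some }g\in\mathcal S\text{ satisfies }\ \|g\delta_x-\Omega\delta_x\|<\eta\ \text{ for all }|x|\le r.\tag{7}
$$

Since $\mathcal W_e$ is countable, we can choose $\mathcal S$ so that Eq. (7) holds for the words $\hat g$ with probability above $1-\eta/2$, in every cell. The condition is open. Proposition 1(ii) and Fatou's lemma in $y$ then show that the expected fraction of bad sites is below $\eta$ for large $L$. The set $\mathcal S$ does not depend on $L$.

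**Proposition 4.** Let $\pi$ be a unitary representation of the one-body unitaries on a Hilbert space. For a family of vectors $Y=(Y_e)$, put $\|Y\|^2=\sum_e\|Y_e\|^2$ and

$$
Y^0=Y,\qquad Y^{k+1}_{e'}=\sum_eP_{e'e}\,\pi(u_e)Y^k_e .
$$

For each $g\in\mathcal W_e$ there is a constant $C_g$, independent of $L$, $\pi$ and the disorder, with

$$
\sum_{k\ge0}\|(\pi(g)-1)Y_e^k\|^2\le C_g\|Y\|^2.\tag{8}
$$

*Proof.* Since $P$ is doubly stochastic,

$$
d_k^2:=\|Y^k\|^2-\|Y^{k+1}\|^2=\sum_{e,e'}P_{e'e}\|\pi(u_e)Y_e^k-Y^{k+1}_{e'}\|^2,
$$

and $\sum_kd_k^2\le\|Y\|^2$. Let $P_*$ be the smallest positive entry of $P$. If $p$ starts with $e$ and has length $n$, and $e'$ leaves its final node, telescoping gives

$$
\|\pi(u_p)Y^k_e-Y_{e'}^{k+n}\|\le P_*^{-1/2}(d_k+\dots+d_{k+n-1}).
$$

Applying this to $p$ and $q$ proves Eq. (8) for $g=u_q^{-1}u_p$. Products and inverses follow from the triangle inequality. ∎

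*Dynamical properties –* We now prove Theorem 1. An offset $z<\frac12$ shifts all passage times by $z/v$. This only multiplies the $K^\pm_{lm}$ by phases, so the propositions above are unaffected. We may therefore argue at $z=0$, and integrate over the wave packet by dominated convergence.

Insert Eq. (4) into an expectation value. At fixed $k$ there are finitely many histories, and Proposition 2 removes all terms with $p\ne q$. Since $\sum_p|a_{pe}|^2=(P^k)_{ee_1}$, part (a) follows.

For part (b), apply Proposition 4 to $L\times L$ matrices with the Hilbert–Schmidt norm. Take $\pi(u)Y=uYu^\dagger$, $Y_{e_1}=\gamma$, and all other $Y_e=0$. Then $\|Y\|^2\le L$, and each $Y_e^k$ has operator norm at most 1. By Proposition 2, uniformly in the sites,

$$
\mathbb E\Big|\langle c_{x'}^\dagger c_x\rangle_k-\sum_e(Y^k_e)_{xx'}\Big|\to0 .
$$

With the origin at a good site and $|x|,|x'|\le r$, Eq. (7) gives

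$$
\big|(\Omega^\dagger Y_e^k\Omega-Y_e^k)_{xx'}\big|\le2\eta+\sum_{g\in\mathcal S}\big|(g^\dagger Y_e^kg-Y_e^k)_{xx'}\big| .
$$

Average over the origin and over $k<k_0$. By the Cauchy–Schwarz inequality and Eq. (8), the last term contributes at most $\sum_g(C_g/k_0)^{1/2}$. Bad sites contribute at most $2\eta$ in expectation. Now let $L\to\infty$, $k_0\to\infty$ and $\eta\to0$, in this order.

If $\Omega$ exchanges sites 0 and 1, we obtain the claim for $n_j-n_{j+1}$. If $\Omega$ reverses the sign of $\delta_0$, we obtain it for $c_j^\dagger c_{j+x}$. ∎

*Thermal eigenstates –* To prove Theorem 2, we may assume $\tau(A)=0$. The state $\omega=({\rm tr}/2\nu)\otimes\tau$ is invariant under $F$. For a number-conserving operator $B$, define

$$
\bar B=\frac1{k_0}\sum_{k<k_0}F^{-k}BF^k,\qquad\|B\|_{k_0}=\omega(\bar B^\dagger\bar B)^{1/2}.
$$

This is a seminorm bounded by $\omega(B^\dagger B)^{1/2}$. We claim that $B_j=|e\rangle\langle e|\otimes A_j$ satisfies

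$$
\lim_{k_0\to\infty}\limsup_{L\to\infty}\ {\rm avg}_j\,\mathbb E\|B_j\|_{k_0}=0.\tag{9}
$$

By stationarity, $\|B_j\|_{k_0}^2\le\frac2{k_0}\sum_{k<k_0}|C_j(k)|$, where

$$
C_j(k)=\omega(F^{-k}B_j^\dagger F^kB_j)=\frac1{2\nu}\sum_{p,q}\bar a_{qe}a_{pe}\,\tau\big(\Gamma(u_q)^\dagger A_j^\dagger\,\Gamma(u_p)A_j\big)
$$

and both histories start with $e$.

Let $\pi(u)Y=\Gamma(u)Y\Gamma(u)^\dagger$. This action is unitary for the scalar product $(Y,Y')=\tau(Y^\dagger Y')$. A term with $p\ne q$ is the average over $s$ of $\langle\Phi_q|A_j^\dagger\,[\pi(u_p)A_j]|\Phi_p\rangle$. A $\tau$-random $s$ is admissible with probability tending to one. So these terms vanish by Proposition 2, uniformly in $j$. The terms with $p=q$ add up to $(A_j,Y^k_e)/2\nu$, with initial data $Y_e=A_j$ and all other components zero.

Use Eq. (7) with $\Omega$ equal to each of the translations by $r,2r,\dots,nr$. For all but an expected fraction $n\eta$ of the sites, there are words $g_1,\dots,g_n$ in a fixed finite set $\mathcal S$ such that $\pi(g_i)A_j=A_{j+ir}+O(\eta)$ in norm. These translates have disjoint supports and zero mean, so they are orthogonal. Averaging the identity $(A_j,Y_e^k)=(\pi(g_i)A_j,\pi(g_i)Y_e^k)$ over $i$ gives

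$$
|(A_j,Y_e^k)|\le C_A\Big[n^{-1/2}+\eta+\sum_{g\in\mathcal S}\|(\pi(g)-1)Y_e^k\|\Big].
$$

By Eq. (8), the last term averages to $O(k_0^{-1/2})$. Taking $L\to\infty$, $k_0\to\infty$, $\eta\to0$ and $n\to\infty$ proves Eq. (9).

Next, Eq. (9) extends to $B_j(z)=R(z)^\dagger A_jR(z)$, uniformly in $z$. Each edge block of this operator has zero mean. By Eq. (S2) of the SM, it is approximated by an operator supported within a distance $d$ of $j$, with a mean error that vanishes uniformly as $d\to\infty$. Project the block orthogonally onto such operators. The projection is a combination, with bounded coefficients, of finitely many fixed local operators of zero mean. Equation (9) applies to each of them.

For part (a), Eq. (3) gives $\langle\Psi_\alpha|A_j|\Psi_\alpha\rangle=\ell^{-1}\int_0^\ell\langle\chi_\alpha|\bar B_j(z)|\chi_\alpha\rangle\,dz$. Hence, for every $k_0$,

$$
\sum_\alpha w_\alpha|\langle\Psi_\alpha|A_j|\Psi_\alpha\rangle|^2\le\frac1\ell\int_0^\ell\|B_j(z)\|_{k_0}^2\,dz ,
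$$

and the claim follows.

For part (b), the vectors $R(z)^\dagger|e,s\rangle$ form an orthonormal basis in which $\omega$ has the weights $\tau(s)/2\nu$. The sum over $s$ in the theorem is therefore at most the wave-packet average of $2\nu\|B_j(z)\|_{k_1}^2$. Splitting the time average into blocks of length $k'$ gives $\|B\|_{k_1}\le\|B\|_{k'}+\|B\|k'/k_1$. Choosing $k'=\lceil\sqrt{k_0}\rceil$ completes the proof. ∎

*Conclusions –* Nucleation of ergodicity by one particle does occur in the thermodynamic limit of a closed, time-independent system. For an impurity with linear dispersion it needs no condition on the disorder strength, and it takes a time linear in $L$.

The linear dispersion matters for this conclusion. It lets the impurity absorb arbitrary energy fluctuations of the host, so our result does not exclude a finite $W_{\rm C}$ in the Hubbard chain. We have not treated that model or a fixed density of barriers. We also give no decay rate in $k$, and we do not exclude a vanishing fraction of nonthermal eigenstates. A fixed barrier density is the natural next problem. It would require control of interference when the number of histories exceeds the number of states available to record them.

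## Supplementary Material

We derive the locality of one crossing, show that the orbital densities are linearly independent, and deduce that the orbital phases equidistribute. Together these steps prove Proposition 1.

### Details of the one-body propagator

Suppose that during a time $t$ the impurity passes the sites $a$ of an interval at times $t_a$, with $|t_a-t_b|=|a-b|/v$. Each passage applies $1+\lambda|a\rangle\langle a|$, where $\lambda=e^{-iU/v}-1$. Expanding the ordered product gives

$$
u=e^{-iht}+\sum_{a,b}e^{-ih(t-t_a)}|a\rangle M_{ab}\langle b|e^{-iht_b},\qquad M=\sum_{n\ge0}\lambda^{n+1}\Lambda^n.\tag{S1}
$$

Here $\Lambda_{ab}=\langle a|e^{-ih(t_a-t_b)}|b\rangle$ if $t_a>t_b$, and $\Lambda_{ab}=0$ otherwise. Only the passages between $a$ and $b$ enter $M_{ab}$.

Conjugating $h$ by $10^{\pm x}$ produces an anti-Hermitian part of norm at most $9.9J$. For $v\ge10J$, this gives

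$$
|\Lambda_{ab}|\le(e^{0.99}/10)^{|a-b|}\le0.27^{|a-b|}.
$$

Since $2.1\sum_{n\ge1}(1.1\times0.27)^n<1$, the element $M_{ab}$ is analytic in $|\lambda|<2.1$ and obeys $|M_{ab}|\le C\,1.1^{-|a-b|}$ there.

Matrix elements of $e^{-iht}$, and of any element of $\mathbb G$, are bounded by $Q$. Equation (5) and the Cauchy–Schwarz inequality then give

$$
\mathbb E|u_{xx'}|\le Ce^{-\mu'|x-x'|},\tag{S2}
$$

uniformly in $L$, the duration and the interval swept. Dropping all passages with $|a|>d$ changes $u\delta_x$ in norm by at most

$$
\sum_{\max(|a|,|b|)>d}|M_{ab}|\,Q(b,x).\tag{S3}
$$

The mean of this quantity tends to zero uniformly as $d\to\infty$. The same holds for $u^\dagger\delta_x$.

On the infinite chain, take $t_a=\pm a/v$ and define

$$
K^\pm=1+\sum_{a,b\in\mathbb Z}e^{iht_a}|a\rangle M_{ab}\langle b|e^{-iht_b}.
$$

Its truncations to $|a|,|b|\le d$ are unitary. By Eq. (S3), they converge strongly together with their adjoints, so $K^\pm$ is unitary.

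Each $K^\pm_{lm}$ is analytic in $|\lambda|<2.1$. Diagonal elements equal 1 at $\lambda=0$. For $l\ne m$, the derivative at $\lambda=0$ is

$$
\sum_a\psi_l(a)\psi_m(a)\,e^{\pm i(E_l-E_m)a/v}.\tag{S4}
$$

The product $\psi_l\psi_m$ is not identically zero. Otherwise, since no eigenfunction vanishes at two adjacent sites, $\psi_l$ would vanish on every second site. Its modulus would then be constant on the remaining sites, which is impossible in $\ell^2$.

So Eq. (S4) is a nonzero analytic function of $1/v$. For all but countably many $v$, each $K^\pm_{lm}$ therefore vanishes for at most countably many $U$. Fubini's theorem gives Proposition 1(i).

### Linear independence of the orbital densities

**Lemma.** Almost surely, every finite family of the sequences $\psi_l(x)^2$ is linearly independent.

*Proof.* Almost surely, the $\varepsilon_x$ are algebraically independent over $\mathbb Q$. Suppose that $\sum_{l=1}^n\xi_l\psi_l(x)^2=0$ for all $x$, with real $\xi_l\neq0$. The matrix $G(x,x')=\sum_l\xi_l\psi_l(x)\psi_l(x')$ then has zero diagonal and commutes with $h$.

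Let $\mathbb F$ be the field generated by the $4n+1$ numbers $J,\xi_l,E_l,\psi_l(0),\psi_l(1)$, and let $\mathbb F_x=\mathbb F(\varepsilon_1,\dots,\varepsilon_{x-1})$. For $x\ge1$,

$$
J\psi_l(x+1)=\phi_l-\varepsilon_x\psi_l(x),\qquad\phi_l=E_l\psi_l(x)-J\psi_l(x-1),
$$

where $\phi_l$ and $\psi_l(x)$ lie in $\mathbb F_x$. The conditions $G(x,x)=G(x+1,x+1)=0$ give

$$
\sum_l\xi_l\phi_l^2=2\varepsilon_x\sum_l\xi_l\phi_l\psi_l(x),\qquad\sum_l\xi_l\phi_l\psi_l(x)=J\,G(x,x+1).
$$

Thus $\varepsilon_x\in\mathbb F_x$ whenever $G(x,x+1)\neq0$. Counting transcendence degrees, this can happen for at most $4n+1$ values of $x\ge1$. Hence $G(x,x+1)=0$ for all $x$ beyond some $x_0$.

Suppose that the diagonals $G(x,x+r-1)$ and $G(x,x+r)$ vanish for $x\ge x_0$. Then $[h,G]=0$ gives $G(x-1,x+r)=G(x,x+r+1)$ for $x>x_0$. The next diagonal is therefore constant there, and it vanishes because the orbitals decay. By induction, $G(x,x')=0$ for all $x,x'\ge x_0$.

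Apply $\prod_{m=2}^n(h-E_m)$ to the columns of $G$. It follows that $\psi_1(x)\psi_1(x')=0$ for all large $x$ and $x'$, a contradiction. ∎

### Equidistribution of the orbital phases

We prove Proposition 1(ii), starting with two approximations.

First, drop all passages farther than $d$ from the origin. The error is controlled by Eq. (S3), uniformly in $L$, and likewise in the model (6).

Second, replace the finite-chain Hamiltonian by the one on $\mathbb Z$, or by its restriction to $[-\sqrt\ell,\sqrt\ell]$. By Duhamel's formula and Eq. (5), this changes $e^{-iht}\delta_x$ by $O(Te^{-\mu\sqrt\ell})$ in the mean, for fixed $x$ and $|t|\le T$. After truncation, Eq. (S1) involves only finitely many such vectors.

By Eq. (S2), a word applied to $\delta_x$ has uniformly small tails in probability. Both approximations therefore extend from letters to words by telescoping. The intervals of radius $\sqrt\ell$ around different $j(y)$ are eventually disjoint, which gives the asymptotic independence.

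On $\mathbb Z$, the truncated letters have exactly the form (6), with truncated $K^\pm$ and with

$$
Z_1=e^{-ihT_1},\qquad Z_2=e^{-ihT_2},\qquad T_1=(\lceil y\ell\rceil-\tfrac12)/v,\qquad T_2=T-T_1 .
$$

Let $f(Z_1,Z_2)$ be a bounded Lipschitz function of the vectors $g\delta_x$ under consideration. For fixed disorder it is continuous on $\mathbb G^2$. We must show that $\mathbb Ef$ approaches its Haar average.

Let $V$ be a finitely supported potential. The shift $\varepsilon\to\varepsilon+V/T$ changes the law of the disorder by $O(1/T)$ in total variation. It changes the truncated $K^\pm$ by $O(1/T)$ in norm. Its effect on the long waits is

$$
e^{-i(h+V/T)\theta T}=e^{-ih\theta T}e^{-i\theta\bar V}+o(1),\qquad\bar V=\sum_l\Pi_lV\Pi_l,\tag{S5}
$$

in norm and uniformly in $0\le\theta\le1$.

To see this, put $I(\theta)=\int_0^\theta(e^{ih\theta'T}Ve^{-ih\theta'T}-\bar V)\,d\theta'$. The spectrum is simple and pure point, so the mean ergodic theorem for Hilbert–Schmidt operators gives $\sup_\theta\|I(\theta)\|\to0$. The interaction-picture propagator $\mathcal U(\theta)=e^{ih\theta T}e^{-i(h+V/T)\theta T}$ satisfies

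$$
e^{i\theta\bar V}\mathcal U(\theta)-1=-i\int_0^\theta e^{i\theta'\bar V}I'(\theta')\,\mathcal U(\theta')\,d\theta' .
$$

An integration by parts yields Eq. (S5). Consequently,

$$
\mathbb Ef(Z_1,Z_2)=\mathbb Ef\big(Z_1e^{-iy\bar V},Z_2e^{-i(1-y)\bar V}\big)+o(1).\tag{S6}
$$

Average Eq. (S6) over independent $V_x$, uniform in $[-n,n]$, for $|x|\le n$. A nontrivial character $\prod_lz_{1,l}^{a_l}z_{2,l}^{b_l}$ of $\mathbb G^2$ acquires the factor

$$
\exp\Big[-i\sum_xV_x\sum_l\big(ya_l+(1-y)b_l\big)\psi_l(x)^2\Big].
$$

Since $y$ is irrational, the coefficients $ya_l+(1-y)b_l$ are not all zero. By the Lemma, the inner sum is nonzero at some $x$. The average of this factor therefore vanishes as $n\to\infty$.

By the Stone–Weierstrass theorem, the $V$-average of $f$ converges to its Haar average, uniformly in $(Z_1,Z_2)$, for almost every realization of the disorder. Taking $L\to\infty$, $n\to\infty$ and $d\to\infty$ in this order, with dominated convergence, proves Proposition 1(ii). ∎
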